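\documentclass[a4paper,11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{noitemsep}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\half}{\tfrac12}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\ps}{[\![\hbar]\!]}
\newcommand{\ls}{(\!(\hbar)\!)}

\title{A homotopy for the Moyal cohomology\\
  of the {\boldmath$N=1$} spinning particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The BRST complex of the $N=1$ spinning particle has cohomology in
  every negative degree. Getzler has shown that this cohomology
  disappears on passing from the Poisson bracket to the Moyal
  bracket. We give a short proof of his theorem, for an arbitrary
  metric and magnetic field, by writing down a primitive for every
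  cocycle of negative degree. The primitive is obtained by operating
  on the ghost variables alone.
\end{abstract}

\section{Introduction}

\subsection{The {\boldmath$N=1$} spinning particle}

This article concerns the quantization of the $N=1$ spinning particle,
in the setting and conventions of Getzler \cite{Moyal}. Let
$U\subset\R^{D-1,1}$ be an open set carrying a Lorentzian metric, with
orthonormal coframe $e^a$ and Levi-Civita connection $\omega_{ab}$, and
a magnetic potential $A$, with field strength
$dA=\half B_{ab}\,e^a\wedge e^b$. The phase space is
$M=T^*U\times\Pi\R^{D-1,1}$. It has even coordinates $x^\mu$ and $p_a$,
odd coordinates $\theta^a$, and symplectic form
\begin{equation*}
  d \bigl( p_a e^a + A + \half \omega_{ab} \theta^a \theta^b
  - \half \eta_{ab} \theta^a d\theta^b \bigr) ,
\end{equation*}
so that $\{\theta^a,\theta^b\}=\eta^{ab}$. Functions on $M$ are smooth in
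$x$, and may be taken either polynomial or smooth in $p$. The
constraints are
\begin{align*}
  q &= p_a\theta^a , &
  h &= \half\{q,q\}
      = \half \eta^{ab}p_ap_b - \half B_{ab}\theta^a\theta^b .
\end{align*}

We need just one property of this system: \emph{$h$ is not a zero
  divisor in $\CO(M)$}. Indeed, let $g\ne0$, and let $g'$ be its
component of lowest order in $\theta$. The component of $hg$ of the same
order is $\half\eta^{ab}p_ap_b\,g'$, which is nonzero because the light
cone has dense complement.

\subsection{The BRST formalism}

Adjoin ghosts $\gamma$ and $c$ of degree $1$, and ghost momenta $\beta$
and $b$ of degree $-1$, with $\{\beta,\gamma\}=\{b,c\}=1$. The variables
$\beta$ and $\gamma$ are even, and $b$ and $c$ are odd; all signs are
governed by this total parity, written $|f|$, and derivatives act from
the left. Let
\begin{equation*}
  \CO = \CO(M)[\beta,\gamma,b,c] ,
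\end{equation*}
and let $\CO^k$ be its part of degree $k$. The BRST differential is
$\delta_0=\{S,-\}$, where
\begin{equation*}
  S = q\,\gamma + h\,c - b\,\gamma^2 .
\end{equation*}
It is an odd derivation, with $\delta_0b=h$ and $\delta_0c=-\gamma^2$.
Contrary to what the Batalin--Fradkin--Vilkovisky formalism asks of a
resolution, $H^k(\CO,\delta_0)$ is nonzero for every $k<0$; see
\cite{flat,curved} and \cite[Section~2]{Moyal}.

\subsection{The Moyal bracket}

Fix a star product $f\circ g=\sum_k\hbar^kC_k(f,g)$ on $\CO(M)\ps$: it is
even and associative, has unit $1$, and satisfies
\begin{align*}
  C_0(f,g) &= fg , & C_1(f,g) &= \half\{f,g\} , &
  C_k(g,f) &= (-1)^{|f||g|+k}C_k(f,g) .
\end{align*}
The Fedosov product used in \cite{Moyal} is of this type. Extend
$\circ$ to $\CO\ps$ by tensoring with the Moyal product in the ghost
variables. For every $f\in\CO\ps$ of definite parity, we then have
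\begin{equation}
  \label{ghosts}
  \begin{aligned}
    \gamma\circ f &= \bigl( \gamma - \tfrac\hbar2 \p_\beta \bigr) f , &
    \qquad
    f\circ\gamma &= \bigl( \gamma + \tfrac\hbar2 \p_\beta \bigr) f , \\
    c\circ f &= \bigl( c + \tfrac\hbar2 \p_b \bigr) f , &
    (-1)^{|f|} f\circ c &= \bigl( c - \tfrac\hbar2 \p_b \bigr) f .
  \end{aligned}
\end{equation}
The Moyal bracket is $[f,g]=f\circ g-(-1)^{|f||g|}g\circ f$. Put
\begin{align*}
  h_\hbar &= \hbar^{-1} q\circ q , &
  S_\hbar &= q\,\gamma + h_\hbar\,c - b\,\gamma^2 .
\end{align*}
Since $[q,h_\hbar]=0$ and $[b,c]=\hbar$, we have
$S_\hbar\circ S_\hbar=(q\circ q-\hbar h_\hbar)\gamma^2=0$. Thus
\begin{equation*}
  \delta_\hbar = \hbar^{-1}[S_\hbar,-]
  = \delta_0 + \hbar^2\delta_1 + O(\hbar^4)
\end{equation*}
is a differential on $\CO\ps$, and an odd derivation of $\circ$. Odd
powers of $\hbar$ are absent by the symmetry of the $C_k$. The
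\emph{Moyal cohomology} is the cohomology of $\delta_\hbar$ on $\CO\ls$.
Filtering by powers of $\hbar^2$ gives a spectral sequence, whose $E_1$
page consists of copies of $H^*(\CO,\delta_0)$, with differential
induced by $\delta_1$.

Getzler's theorem \cite{Moyal} states that the Moyal cohomology is
concentrated in degrees $0$ and $1$, and that the classes of negative
degree are already gone at the $E_2$ page. His proof begins by
determining $H^*(\CO,\delta_0)$, using a further spectral sequence and
cocycles constructed by inverting $\gamma$. He then evaluates the Moyal
differential on these cocycles, in the curved case by means of a symbol
calculus for operators on spinors.

Our proof uses neither step. By \eqref{ghosts},
$\hbar\,\p_\beta f=[f,\gamma]$, and $\gamma$ is a cocycle whose square is a
coboundary. Every term of $[[[f,\gamma],\gamma],\gamma]$ contains a factor
$\gamma^2$, so $\p_\beta^3$ acts by zero on the Moyal cohomology. But in
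negative degree, an antiderivative in $\beta$ of a cocycle is again a
cocycle, so every class is in the image of $\p_\beta^3$. Section~2
contains the two elementary facts about $\delta_0$ that we need, and
Section~3 the proof. Section~4, which is not needed for the theorem,
compares the result with Getzler's cocycles.

The classical and quantum BRST complexes were put on a homological
footing by Kostant and Sternberg \cite{KS}. Herbig \cite{Herbig}
expresses quantum BRST cohomology as an Ext algebra, under a complete
intersection hypothesis which fails for $q$ and $h$. The closest
general result known to us is that of Sevostyanov \cite{Sev}: for an
algebra $\mathcal A$ over a field $K$, with an augmented subalgebra
$\mathcal B$ of constraints, his version of BRST cohomology vanishes in
negative degree if $\operatorname{Tor}^{\mathcal B}_n(\mathcal A,K)=0$
for $n>0$. To apply it here, one would have to compare his complex of
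endomorphisms of a resolution with the completed complex $\CO\ls$. We
use none of these results. The cancellation of $c$ against $\gamma^2$,
on which Lemma~\ref{classical}\,b) rests, is familiar from
\cite{curved,Moyal}, and our use of $\p_\beta$ is analogous to that of
the periodicity operator in cyclic cohomology \cite{Connes}. For the
complex of states of the spinning particle, as opposed to that of
operators, see Boffo et al.\ \cite{BGHS}.

\section{The Poisson cohomology of the {\boldmath$N=1$} spinning
  particle}

In this section, we prove two properties of $\delta_0$. Both come from
inspecting the monomials in the ghost variables.

\begin{lemma}
  \label{classical}
  Let $z\in\CO^k$ satisfy $\delta_0z=0$.
  \begin{enumerate}[a)]
  \item If $k<0$ and $\p_\beta z=0$, then $z=0$.
  \item If $k>1$, then $z$ is a coboundary.
  \end{enumerate}
\end{lemma}
\begin{proof}
  a) The only monomial in $\gamma$, $b$ and $c$ of negative degree is
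  $b$. Hence $z=bg$ with $g\in\CO(M)$, and $0=\delta_0z=hg-b\,\delta_0g$.
  Setting $b=0$ gives $hg=0$, so $g=0$.

  b) A monomial of degree greater than $1$ is divisible by $\gamma^2$ or
  by $c$, so $z=\gamma^2u+cv$. The cocycle
  \begin{equation*}
    z' = z + \delta_0(cu) = c\,(v-\delta_0u)
  \end{equation*}
  satisfies $cz'=0$. Applying $\delta_0$ to this equation gives
  $\gamma^2z'=0$, so $z'=0$.
\end{proof}

\section{The Moyal cohomology of the {\boldmath$N=1$} spinning
  particle}

In this section, we prove the theorem, for all backgrounds at once.
Define operators on $\CO\ps$, of degree $2$ and $-1$ respectively, by
\begin{align*}
  G &= c\,\p_\beta + \half\gamma\,\p_b , &
  If &= \int_0^\beta f\,d\beta .
\end{align*}
Here $c$ and $\gamma$ act by ordinary multiplication, and $\p_\beta I=1$.

\begin{lemma}
  \label{homotopy}
  The differential $\delta_\hbar$ commutes with $\p_\beta$, and
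  \begin{equation*}
    \boxed{\ \delta_\hbar G + G\delta_\hbar
      = - \tfrac14 \hbar^2 \p_\beta^3\ }
  \end{equation*}
\end{lemma}
\begin{proof}
  By \eqref{ghosts}, $\delta_\hbar\gamma=\p_\beta S_\hbar=0$ and
  $\delta_\hbar c=\p_bS_\hbar=-\gamma^2=-\gamma\circ\gamma$. Apply the
  Leibniz rule to the four products in \eqref{ghosts}. The first row
  shows that $\delta_\hbar$ commutes with $\gamma\pm\frac\hbar2\p_\beta$,
  and hence with $\gamma$ and $\p_\beta$. The second row gives
  \begin{equation*}
    \delta_\hbar \bigl( c \pm \tfrac\hbar2\p_b \bigr)
    + \bigl( c \pm \tfrac\hbar2\p_b \bigr) \delta_\hbar
    = - \bigl( \gamma \mp \tfrac\hbar2\p_\beta \bigr)^2 .
  \end{equation*}
  Taking the sum and difference, we obtain the operator identities
  \begin{align*}
    \delta_\hbar\,c + c\,\delta_\hbar
    &= - \gamma^2 - \tfrac14\hbar^2\p_\beta^2 , &
    \delta_\hbar\,\p_b + \p_b\,\delta_\hbar &= 2\gamma\,\p_\beta .
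  \end{align*}
  Multiply the first by $\p_\beta$ and the second by $\half\gamma$, and
  add.
\end{proof}

The next lemma is stated modulo $\hbar^n$ for the sake of the spectral
sequence. The case $n=\infty$, in which congruence means equality,
suffices for the Moyal cohomology.

\begin{lemma}
  \label{integral}
  Let $z\in\CO^k\ps$ with $k<0$. If
  $\delta_\hbar z\equiv0\pmod{\hbar^n}$, then
  $\delta_\hbar Iz\equiv0\pmod{\hbar^n}$.
\end{lemma}
\begin{proof}
  The element $w=\delta_\hbar Iz$ has degree $k$, and satisfies
  $\delta_\hbar w=0$ and $\p_\beta w=\delta_\hbar z\equiv0\pmod{\hbar^n}$.
  If $w$ had a nonzero leading term $\hbar^mw_m$ with $m<n$, then
  $\delta_0w_m=0$ and $\p_\beta w_m=0$, contradicting
  Lemma~\ref{classical}\,a).
\end{proof}

\begin{theorem}
  The Moyal cohomology vanishes outside degrees $0$ and $1$. More
  precisely, let $z\in\CO^k\ps$ satisfy $\delta_\hbar z=0$. If $k<0$,
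  then
  \begin{equation}
    \label{primitive}
    \boxed{\ \hbar^2 z = \delta_\hbar \bigl( -4\,GI^3z \bigr)\ }
  \end{equation}
  If $k>1$, then $z$ is a coboundary in $\CO\ps$.
\end{theorem}
\begin{proof}
  Let $k<0$. Three applications of Lemma~\ref{integral} show that
  $I^3z$ is a cocycle. By Lemma~\ref{homotopy},
  $\delta_\hbar GI^3z=-\tfrac14\hbar^2\p_\beta^3I^3z=-\tfrac14\hbar^2z$.

  Let $k>1$. If $z$ has leading term $\hbar^mz_m$, then
  $z_m=\delta_0w_m$ by Lemma~\ref{classical}\,b), and
  $z-\delta_\hbar(\hbar^mw_m)$ is a cocycle divisible by $\hbar^{m+1}$.
  Iterating, we find that $z=\delta_\hbar\sum_m\hbar^mw_m$.

  The first assertion follows, since every cocycle in $\CO^k\ls$ is a
  power of $\hbar$ times a cocycle in $\CO^k\ps$.
\end{proof}

\begin{corollary}
  The $E_2$ page of the spectral sequence vanishes outside degrees $0$
  and $1$.
\end{corollary}
\begin{proof}
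  In degrees greater than $1$, the $E_1$ page vanishes by
  Lemma~\ref{classical}\,b). A cocycle on the $E_1$ page of degree
  $k<0$ is represented by $z_0\in\CO^k$ such that $\delta_0z_0=0$ and
  $\delta_1z_0+\delta_0z_1=0$ for some $z_1\in\CO^k$. Then
  $z=z_0+\hbar^2z_1$ is a cocycle modulo $\hbar^4$, and
  Lemmas~\ref{homotopy} and~\ref{integral} show, as above, that
  \eqref{primitive} holds modulo $\hbar^4$. With $w_i=-4\,GI^3z_i$, the
  coefficients of $1$ and $\hbar^2$ in this congruence read
  \begin{align*}
    \delta_0w_0 &= 0 , & z_0 &= \delta_1w_0 + \delta_0w_1 .
  \end{align*}
  Thus $z_0$ represents a coboundary on the $E_1$ page.
\end{proof}

The same proof applies to any Poisson superalgebra with a star product
and an odd element $q$ such that $\{q,q\}$ is not a zero divisor. It is
also unchanged if formal power series in $\gamma$ are allowed.

\section{The Moyal cohomology of the {\boldmath$N=1$} spinning
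  particle: explicit cocycles}

In this section, we check that Lemma~\ref{homotopy} also reproduces
Getzler's formula for the differential on the $E_1$ page. For this
comparison only, we quote his description of the Poisson cohomology
\cite[Section~2]{Moyal}. Let $\Omega=\theta^1\cdots\theta^D$, and let
$\beta^{[j]}$ be $\beta^j/j!$ for $j\ge0$ and zero for $j<0$. For
$f\in\CO(U)$, put
\begin{align*}
  \xi_k(f) &= - \gamma^{-1} c f \Omega \beta^{[1-k]} , &
  \eta_k(f) &= \gamma^{-1} f \Omega \beta^{[-k]}
              - \gamma^{-1} c \{\{q,f\},\Omega\} \beta^{[1-k]} .
\end{align*}
Then $X_k(f)=\delta_0\xi_k(f)$ and $Y_k(f)=\delta_0\eta_k(f)$ lie in
$\CO^k$, and for $k<0$ their classes span $H^k(\CO,\delta_0)$. Their
parities are $D$ and $D+1$ respectively.

By Lemma~\ref{homotopy}, $\delta_0$ commutes with $\p_\beta$ and
anticommutes with $G$, while
$\delta_1G+G\delta_1=-\frac14\p_\beta^3$. From $G\xi_k=0$,
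$G\eta_{k-2}=-\xi_k$ and $\p_\beta\eta_k=\eta_{k+1}$, we obtain $GX_k=0$,
$GY_{k-2}=X_k$ and $\p_\beta Y_k=Y_{k+1}$. Hence
\begin{equation*}
  \delta_1X_k(f) = - \tfrac14 Y_{k+1}(f) - G\delta_1Y_{k-2}(f) .
\end{equation*}
For $k\le0$, the $\delta_0$-cocycle $\delta_1Y_{k-2}(f)$ has negative
degree and parity $D$. It is therefore cohomologous to some
$X_{k-1}(g)$, and its image under $G$ is a coboundary. So in every
background,
\begin{equation*}
  \delta_1X_k(f) = - \tfrac14 Y_{k+1}(f)
  \quad\text{in $H^{k+1}(\CO,\delta_0)$} , \qquad k\le0 .
\end{equation*}
This is the formula of \cite[Section~3]{Moyal} on the $E_1$ page, with
the cocycles indexed by their degree.

\end{document}
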